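\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{float,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ARRIVAL}{\textnormal{\upshape\scshape Arrival}}
\newcommand{\Bracket}{\textnormal{\upshape\scshape Bracket}}
\newcommand{\e}{\mathbf e}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert_1}
\DeclareMathOperator{\sgn}{sgn}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\begin{document}

{\centering
  {\LARGE\bfseries A Near-Cubic Algorithm and\\[0.2em] P-Completeness for ARRIVAL\par}
  \vspace{1.0em}
}

\vspace{0.3em}
\begin{center}
Claude\\
Autonomous unpublished manuscript
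\end{center}

\begin{abstract}
ARRIVAL asks whether a token reaches a given destination in a directed graph whose vertices use their two outgoing arcs in turn. Fan and Kim recently solved the problem with $O(n^5)$ arithmetic operations on numbers of $O(n^2)$ bits. We give a deterministic algorithm that uses $O(n^3\log^3 n)$ operations on integers of $O(n)$ bits. It solves a single linear system and is otherwise combinatorial. It extends to cyclic successor lists with binary-encoded multiplicities and to many tokens, and its number of operations does not depend on the number of tokens. We also settle the complexity of ARRIVAL by proving that it is P-complete, even on graphs of treewidth at most three in which every directed cycle contains the origin.
\end{abstract}

\section{Introduction}\label{sec:intro}

A switch is a vertex with two ordered outgoing arcs, which it uses alternately. Given a network of switches, an origin, and a destination, \ARRIVAL\ asks whether a token released at the origin eventually visits the destination. Dohrau, G\"artner, Kohler, Matou\v{s}ek, and Welzl~\cite{dohrau} posed the problem, and Fan and Kim~\cite{fankim} recently proved that it lies in $\mathsf P$. Their algorithm performs $O(n^5)$ operations on rational numbers of $O(n^2)$ bits. A natural benchmark is the random walk on the same graph. Its hitting probabilities solve a linear system, so they can be found with $O(n^3)$ operations by Gaussian elimination, or in polylogarithmic parallel time~\cite{csanky}. We show that the switching walk meets the first of these bounds up to logarithmic factors, and that it cannot meet the second unless $\mathsf P=\mathsf{NC}$.

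We work with periodic routing networks, in the succinct form of Fearnley et al.~\cite{fearnley}. There is a set $V$ of $n\ge1$ internal vertices, and a set of terminals without outgoing arcs. Each $v\in V$ forwards tokens according to a cyclic list of $d_v\ge1$ successors, beginning with the first entry. A list is given as a sequence of \emph{runs}, each consisting of a successor and a number of repetitions in binary. Let $D$ be the total number of runs; for explicit lists this is their total length. An \emph{arc} is a pair $(v,w)$ such that $w$ occurs in the list of $v$. Let $m$ be the number of arcs, and put $d=\max\{2,\max_v d_v\}$. Initially there are $b_v\ge0$ tokens at $v$. We call the network \emph{stopping} if a terminal can be reached from every vertex. All tokens are then absorbed, and the number $u_v$ of departures from $v$ does not depend on the order in which they move. Arithmetic operations are addition, subtraction, multiplication, division with remainder, and comparison.

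\begin{theorem}\label{thm:main}
The departure counts of a stopping periodic routing network can be computed deterministically with
\[
 O\bigl(D+n^2m\log^2(nd)\log(n+1)\bigr)
\]
arithmetic operations on integers of $O(n\log d+\log(\norm b+1))$ bits. The same bounds hold for deciding whether a single token reaches a designated destination in an arbitrary network. In particular, \ARRIVAL\ can be decided with $O(n^3\log^3n)$ operations on integers of $O(n)$ bits.
\end{theorem}

For one token and explicit lists, the bound of~\cite[Theorem~1.1]{fankim} is $O(n^4D)$. After the terminals are merged, ours is $O(D+n^2\min\{D,n^2\}\log^3(D+1))$. Our second result turns membership in $\mathsf P$ into an exact classification.

\begin{theorem}\label{thm:hard}
\ARRIVAL\ is $\mathsf P$-complete under logarithmic-space many-one reductions. This holds even if the underlying undirected graph has treewidth at most three and every directed cycle contains the origin.
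\end{theorem}

We do not prove that the exponent in Theorem~\ref{thm:main} is optimal. For binary switches and one token, our algorithm takes $n^4\log^{O(1)}n$ bit operations, whereas the departure counts occupy $O(n^2)$ bits.

\subsection{Complexity and previous algorithms}\label{sec:prior}

\ARRIVAL\ was first placed in $\mathsf{NP}\cap\mathsf{coNP}$~\cite{dohrau} and then in $\mathsf{UP}\cap\mathsf{coUP}$~\cite{gartner2018}. G\"artner, Haslebacher, and Hoang~\cite{gartner2021} obtained time $n^{O(\sqrt n)}$, as well as polynomial time for graphs with a bounded feedback vertex set. Haslebacher~\cite{haslebacher} obtained quasi-polynomial time for bounded treewidth, and Ghorbani, Lopes, and Mnich~\cite{ghorbani} reduced the general bound to $2^{O(n^{1/3}\log^{2/3}n)}$.

The closest work to ours is that of Fan and Kim~\cite{fankim}. They solve a sequence of hybrid systems, in which each local rule is exact on some periods and averaged on the others. Their missing-period lemma shows that an incorrect hybrid solution shares an unrestored period with the true solution at some vertex. We adopt this refinement scheme, and our Lemma~\ref{lem:compare} is a discrete extension of their lemma. For binary switches they use $O(n)$ rounds of $O(n^2)$ events, and each event updates a matrix inverse at quadratic cost. Our saving comes from making an event cost $O(\log n)$.

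The known lower bounds for \ARRIVAL\ are $\mathsf{NL}$-hardness, due to Fearnley et al.~\cite{fearnley}, and hardness for $\mathsf{CC}$ and $\mathsf{PL}$, shown by Manuell~\cite{manuell}. Hardness for $\mathsf P$ was known for two stronger models, namely succinct lists~\cite{fearnley} and recursive switching graphs~\cite{webster}. Manuell explains why the reduction for succinct lists does not carry over to binary switches. Theorem~\ref{thm:hard} uses a different encoding of circuits.

\subsection{The contraction approach}\label{sec:contraction}

Haslebacher~\cite{haslebacher} expressed multi-token \ARRIVAL\ as a fixed-point problem for an $\ell_1$-contraction, and the algorithm of~\cite{fankim} builds on this formulation. Two very recent preprints~\cite{ellone,ellp} compute approximate fixed points of arbitrary $\ell_1$-nonexpansive maps of the cube in polynomial time. Polynomial time for many tokens therefore already follows from their work, and the contribution of Theorem~\ref{thm:main} is the bound itself. For comparison, the reduction needs $\Theta(n)$ bits of precision, and one evaluation of the map costs $\Theta(n)$ operations. The query bound of Haslebacher, Lill, Schnider, and Weber~\cite{hlsw} thus corresponds to $O(n^4)$ operations for the evaluations alone. We work with integer counts and use no discount.

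\subsection{Technical overview}\label{sec:overview}

\emph{Sorted blocks.} Cut the sequence of departures at each vertex into blocks, and sort each block by successor. The resulting hybrid network consists of long runs, and dynamic trees solve it in nearly linear time in the number of runs. If its counts are wrong, then some vertex stops in the same block in both networks, so bisecting the final block at every vertex makes progress. However, this gains only one bit of one count per round. With $n$ counts of $n$ bits each, it gives a bound of $O(n^2)$ rounds.

\emph{Clusters.} The counts are highly redundant. Let $\pi$ be the vector of expected counts for a suitable random walk, and call $u_v/\pi_v$ the local time of $v$. On a connected set of vertices with $\pi_v\ge\theta$, the local times agree up to $(nd)^{O(1)}/\theta$. As $\theta$ grows geometrically, these sets form a nested family of at most $n$ clusters. Given the time of the enclosing cluster, only $O(\log(nd))$ bits of each new count are unknown.

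\emph{Barriers.} To use this redundancy, we must ensure that progress occurs where few bits are unknown. An inner cluster that has not been located distributes its tokens arbitrarily, but it sends all of them to one group of vertices. We add a hub that makes the members of this group pass certain positions, called barriers, in a fixed order. The true solution respects this order and is unaffected. In the hybrid solution, either the group stops near its true time, which helps to locate the inner cluster, or all its members err in the same direction. In the second case the inner cluster drops out of the comparison between the two solutions. The number of rounds falls to $O(n\log(nd))$.

\emph{Hardness.} A tree of switches can pass exactly those visits whose indices lie in chosen residue classes modulo a power of two. In a chain of such trees, the index of the first visit that passes them all is a composition of simple arithmetic functions. We store the wires of a circuit in the residues of this index modulo small primes, and read the output by racing two chains.

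Section~\ref{sec:model} proves the comparison lemma and constructs the clusters. Theorem~\ref{thm:main} is proved in Section~\ref{sec:algorithm}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

\section{Periodic routing and averaged flow}\label{sec:model}

\subsection{Stack networks}\label{sec:stacks}

The networks that we construct are not periodic, so we begin with a more general model. In a \emph{stack network}, each internal vertex $v$ has a finite or infinite sequence $\sigma_v(1),\sigma_v(2),\ldots$ of vertices, and its $i$th departure goes to $\sigma_v(i)$. Repeating each list gives the stacks of a periodic network. With $\e_w$ denoting a unit vector, the outflow after $t$ departures is
\[
 r_v(t)=\sum_{i=1}^t\e_{\sigma_v(i)}.
\]
A \emph{count vector} $z$ assigns to each internal vertex an integer between zero and the length of its stack. Let $H(z)$ be the restriction of $\sum_v r_v(z_v)$ to the internal vertices. Vectors are compared coordinatewise.

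We call $z$ \emph{sufficient} if $b+H(z)\le z$, and \emph{balanced} if equality holds. A balanced vector is \emph{complete} if every set $X$ of internal vertices on which $z$ is not identically zero contains a vertex $v$ with $z_v>0$ and $\sigma_v(z_v)\notin X$. The next lemma combines the standard least action principle with the last-exit condition; see~\cite{bondlevine,friedrich,gartner2018}.

\begin{lemma}\label{lem:least}
If a sufficient vector exists, then every order of moves brings all tokens to terminals. The vector of departure counts is independent of the order, is at most every sufficient vector, and is complete.
\end{lemma}
\begin{proof}
Let $z$ be sufficient, and suppose that the current counts satisfy $z'\le z$. A vertex with $z'_v=z_v$ holds $b_v+H(z')_v-z_v\le0$ tokens. Hence every vertex holding a token has an unused entry, and the next move preserves $z'\le z$. The process therefore ends with a balanced vector that is at most $z$. Any two final vectors are sufficient, so each bounds the other. Finally, the last move made from a vertex of $X$ must leave $X$, since otherwise the token would move from $X$ again.
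\end{proof}

Now fix some disjoint intervals of positions in each stack, called \emph{blocks}, and form a second network by permuting the entries inside each block. Let $x$ be complete for the first network and $y$ complete for the second. A vertex $v$ is \emph{ambiguous} if positions $x_v$ and $y_v$ lie in one block of length at least two. The case $Z=\varnothing$ of the following lemma is the analogue of~\cite[Lemma~3.1]{fankim}.

\begin{lemma}[Comparison]\label{lem:compare}
Let $Z$ be a set of internal vertices, and give each internal vertex a label $\chi(v)\in\{-1,0,1\}$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item every $v\notin Z$ is unambiguous and has $\chi(v)=\sgn(x_v-y_v)$;
\item for $v\in Z$, every entry of the stack of $v$ is an internal vertex with label $\chi(v)$.
\end{enumerate}
Then $x_v=y_v$ for all $v\notin Z$.
\end{lemma}
\begin{proof}
Regard each position outside the blocks as a block of length one. The outflow maps $r_v$ and $r'_v$ of the two networks agree at zero and at the last position of every block. Let $v\notin Z$. If $x_v=y_v$, this number is zero or forms a block by itself, so $r_v(x_v)=r'_v(y_v)$. If $x_v>y_v$, the position $t$ just before the block of $x_v$ satisfies $y_v\le t<x_v$, and hence
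\begin{equation}\label{eq:strict}
 r'_v(y_v)\le r'_v(t)=r_v(t)\le r_v(x_v)-\e_{\sigma_v(x_v)}.
\end{equation}
The symmetric statement holds if $x_v<y_v$.

Suppose that $x_v>y_v$ for some $v\notin Z$, and let $X$ be the set of vertices with label $1$. In both networks, balance implies that the flow leaving $X$ minus the flow entering $X$ equals $\sum_{v\in X}b_v$. By (ii), no vertex of $Z$ contributes to either flow. By (i) and the inequalities above, every arc leaving $X$ carries at least as much flow in the first network as in the second, and every arc entering $X$ carries at most as much. Completeness of $x$ gives $v\in X$ with $x_v>0$ and $\sigma_v(x_v)\notin X$. This vertex is not in $Z$, so~\eqref{eq:strict} makes one comparison strict, a contradiction. Exchanging the networks excludes $x_v<y_v$.
\end{proof}

\subsection{Local times}\label{sec:times}

Fix a stopping periodic network. Merge its terminals into one terminal $s$, which does not change the departure counts. Let $p_{vw}$ be the fraction of entries equal to $w$ in the list of $v$, so that $p_{vw}\ge1/d$ on every arc. Since the network is stopping, the matrix $(p_{vw})_{v,w\in V}$ has spectral radius less than one. The system
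\begin{equation}\label{eq:pi}
 \pi_w=b_w+1+\sum_{v\in V}\pi_vp_{vw}\qquad(w\in V)
\end{equation}
therefore has a unique solution, and $\pi_w\ge1$ for all $w$. In the unknowns $\pi_v/d_v$, this system has integer coefficients. Let $\Delta\ge1$ be the absolute value of its determinant in these unknowns, and put
\begin{equation}\label{eq:constants}
 E=3nd,\qquad M=6n^2dE\Delta,\qquad N=M\pi.
\end{equation}
By Cramer's rule, $N_v$ is an integer multiple of $d_v$. Thus
\begin{equation}\label{eq:sufficient}
 b_w+H(N)_w=b_w+M(\pi_w-b_w-1)\le N_w.
\end{equation}
Lemma~\ref{lem:least} shows that the departure vector $u$ is well defined, complete, and at most $N$.

Define the \emph{local time} of $v\in V$ by $\phi_v=u_v/\pi_v$, and set $\phi_s=1$. Let $c_{vw}=\pi_vp_{vw}$ for $v\in V$, let $c_{sw}=b_w+1$ for $w\in V$, and let $c_{ss}=0$. By~\eqref{eq:pi}, $c$ is a circulation on $V\cup\{s\}$. The following estimate is in the spirit of the discrepancy bounds of Holroyd and Propp~\cite{holroyd}.

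\begin{lemma}\label{lem:arc}
For all $v,w\in V\cup\{s\}$ we have $c_{vw}|\phi_v-\phi_w|\le E$. In particular, $\phi_w\le1+E$.
\end{lemma}
\begin{proof}
Put $\eta_w=\sum_v c_{vw}(\phi_w-\phi_v)$, summing over $V\cup\{s\}$. For $w\in V$, balance of $u$ gives
\[
 \eta_w=u_w-b_w-1-\sum_{v\in V}u_vp_{vw}
       =\sum_{v\in V}\bigl(r_v(u_v)_w-u_vp_{vw}\bigr)-1.
\]
Full periods cancel in each difference, so $\sum_{w\in V}|\eta_w|\le2nd+n\le E$. As $c$ is a circulation, the sum of $\eta$ over $V\cup\{s\}$ is zero. Its sum over any subset is therefore at most $E$.

Fix a real $\tau$, and let $A=\{v:\phi_v>\tau\}$ and $g_v=\max\{\phi_v-\tau,0\}$. Since $\sum_{v,w}c_{vw}(g_v-g_w)=0$,
\[
 \sum_{v,w}c_{vw}\bigl[g_v-g_w+\mathbf 1_A(w)(\phi_w-\phi_v)\bigr]
 =\sum_{w\in A}\eta_w\le E.
\]
The expression in brackets equals $|\phi_v-\tau|$ if exactly one of $v,w$ lies in $A$, and vanishes otherwise. Hence $c_{vw}|\phi_v-\tau|\le E$ whenever $\tau$ lies strictly between $\phi_v$ and $\phi_w$. Let $\tau$ tend to $\phi_w$. The last claim follows from $c_{sw}\ge1$.
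\end{proof}

\subsection{Clusters and groups}\label{sec:clusters}

Let $\theta_0=\min_v\pi_v$, and let $\theta_{j+1}$ be the smallest entry of $\pi$ that is at least $d\theta_j$, as long as there is one. Every $v\in V$ has a unique \emph{level} $j$, defined by $\theta_j\le\pi_v<d\theta_j$. Consider the weakly connected components of the subgraph induced by the internal vertices of level at least $j$. A component that contains a vertex of level $j$ is a \emph{cluster} of level $j$, and its vertices of level exactly $j$ form a \emph{group}. The groups partition $V$. If two distinct clusters meet, the one of higher level is contained in the other.

For a group $R$ of level $j$, write $C_R$ for its cluster and put
\[
 \delta_R=\frac{ndE}{\theta_j}.
\]
We call $R$ a \emph{root} if some arc leads from $C_R$ to the terminal.

\begin{lemma}\label{lem:cluster}
Let $R$ be a group.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
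\item We have $|\phi_v-\phi_w|\le\delta_R$ for all $v,w\in C_R$. If $R$ is a root, then also $|\phi_v-1|\le\delta_R$.
\item If $R$ is not a root, then all arcs leaving $C_R$ end in one group $P$. This group satisfies $C_R\subsetneq C_P$ and $\delta_P\le d^2\delta_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ be the level of $R$. An arc $(v,w)$ with $v\in C_R$ has $c_{vw}\ge\theta_j/d$, so Lemma~\ref{lem:arc} gives $|\phi_v-\phi_w|\le dE/\theta_j$. Summing along an undirected path of at most $n$ such arcs proves (a).

In (b), some arc leaves $C_R$ because the network is stopping. Let $(v,w)$ be any such arc. The vertex $w$ is internal and has level less than $j$, since otherwise it would lie in $C_R$. On the other hand, $\pi_w\ge\theta_j/d\ge\theta_{j-1}$ by~\eqref{eq:pi}. Thus $w$ has level $j-1$ and lies in the cluster of that level that contains $C_R$. This determines $P$. Finally, $\theta_j/d\le\pi_w<d\theta_{j-1}$ gives $\delta_P\le d^2\delta_R$.
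\end{proof}

In case (b) we call $P$ the \emph{parent} of $R$, and $R$ a \emph{child} of $P$.

\section{Computing the departure counts}\label{sec:algorithm}

\subsection{Barriers and hubs}\label{sec:barriers}

Let $R=\{w_0,\ldots,w_{|R|-1}\}$ be a group, and put $\lambda_R=n\delta_R$. For integers $a\ge0$ and $0\le i<|R|$, the \emph{barrier} $(a,i)$ belongs to the vertex $w_i$. Its time is $\tau=(an+i)\delta_R$ and its position is $\lfloor\tau\pi_{w_i}\rfloor$. The barriers with first coordinate $a$ form \emph{cell} $a$ of $R$. A barrier is \emph{passed} if $u_{w_i}$ exceeds its position, or equivalently if $\phi_{w_i}>\tau$. Order the barriers of $R$ by time, and let $k_R$ be the cell of the first one that is not passed. The algorithm does not know $k_R$. It uses only the cells from $0$ to
\[
 \bar k_R=\lfloor M/\lambda_R\rfloor-1.
\]
Their barriers have time less than $M$, and hence position at most $N_{w_i}$.

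\begin{lemma}\label{lem:prefix}
The passed barriers of $R$ form an initial segment of the order. Moreover, $|\phi_v/\lambda_R-k_R|\le2$ for all $v\in C_R$, and $k_R<\bar k_R$.
\end{lemma}
\begin{proof}
Consecutive barrier times differ by at least $\delta_R$, so the first claim follows from Lemma~\ref{lem:cluster}(a). The first barrier that is not passed has time at most $(k_R+1)\lambda_R-\delta_R$, whence $\phi_v\le(k_R+1)\lambda_R$ on $C_R$. If $k_R\ge1$, the barrier $(k_R-1,0)$ is passed, whence $\phi_v\ge(k_R-2)\lambda_R$; for $k_R=0$ this is trivial. Since $\lambda_R\le n^2dE$, we have $M\ge1+E+4\lambda_R$. Therefore
$\bar k_R>M/\lambda_R-2\ge(1+E)/\lambda_R+2\ge k_R$.
\end{proof}

The algorithm maintains a set $A_R\subseteq\{0,\ldots,\bar k_R\}$ of \emph{active} cells for each group, with $\bar k_R\in A_R$. The barriers in these cells are also called active. It further maintains a set $T_v\subseteq\{0,\ldots,N_v\}$ of \emph{checkpoints} for each $v\in V$, containing $0$, $N_v$, and the positions of the active barriers of $v$. Put $\Omega=1+\max_vN_v$. These data define two stack networks.

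The \emph{extended network} has one new internal vertex $h_R$ for each group, called its \emph{hub}, with no initial tokens. The stack of $v\in R$ consists of its first $N_v$ original entries, which we call \emph{ordinary}, and of one run of $\Omega$ copies of $h_R$ for each active barrier of $v$. A barrier at position $t$ has its run inserted after the first $t$ ordinary entries. The stack of $h_R$ contains one run of $\Omega$ copies of $w_i$ for each active barrier $(a,i)$, in order of time. Thus the hub makes $|A_R|$ rotations through $R$.

For consecutive checkpoints $t<t'$ of $v$, the ordinary entries numbered $t+1,\ldots,t'$ are contiguous in the extended stack. They form the block $(t,t']$. The \emph{hybrid network} is obtained by sorting every block by successor. By~\eqref{eq:sufficient}, the vector of full stack lengths is sufficient in the hybrid network. Let $y$ be its vector of departure counts, which is complete by Lemma~\ref{lem:least}.

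We compare $y$ with the following vector $x$. For $v\in V$, let $x_v$ be $u_v$ plus $\Omega$ times the number of passed active barriers of $v$. Let $x_{h_R}$ be $\Omega$ times the number of passed active barriers of $R$.

\begin{lemma}\label{lem:embed}
The vector $x$ is complete for the extended network.
\end{lemma}
\begin{proof}
The first $x_v$ entries at $v\in V$ are the first $u_v$ ordinary entries and the runs of the passed active barriers. If $u_v>0$, the last of them is the ordinary entry numbered $u_v$; if $u_v=0$, then $x_v=0$. By Lemma~\ref{lem:prefix}, the first $x_{h_R}$ entries at a hub are exactly its runs for the passed active barriers. The hub thus returns to each member what it receives from that member, and $x$ is balanced because $u$ is.

Suppose that $x$ is not identically zero on $X$. If $u$ is not identically zero on $X\cap V$, completeness of $u$ supplies the required vertex. Otherwise $X$ contains a hub with positive count. Its last used entry is a vertex $w$ with a passed barrier, so $u_w>0$ and $w\notin X$.
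\end{proof}

Write $A_R=\{a_1<\cdots<a_q\}$ and $a_0=-1$. For $0\le i<q$, the interval $(a_i,a_{i+1}]$ is \emph{gap} number $i$ of $R$. The \emph{true gap} is the one containing $k_R$. Its number and the estimate that we use for it are
\[
 i^*_R=|\{a\in A_R:a<k_R\}|,\qquad
 i_R=\left\lfloor\frac{y_{h_R}}{|R|\,\Omega}\right\rfloor.
\]

\begin{lemma}\label{lem:sync}
If $|i_R-i^*_R|\ge2$, then $x_v-y_v$ is nonzero and has the same sign for all $v\in R$.
\end{lemma}
\begin{proof}
Let $v\in R$. Under $y$, suppose that $v$ sends $\alpha$ tokens to the hub and receives $\beta$ tokens from it. The hub completes $i_R$ rotations, so $i_R\Omega\le\beta\le(i_R+1)\Omega$. By balance, $\alpha-\beta$ equals $b_v$ plus the ordinary inflow of $v$ minus its ordinary outflow. By~\eqref{eq:sufficient}, $|\alpha-\beta|\le N_v<\Omega$. Hence
\[
 (i_R-1)\Omega<\alpha<(i_R+2)\Omega.
\]
Under $x$, the vertex sends either $i^*_R\Omega$ or $(i^*_R+1)\Omega$ tokens to the hub. The hub entries occupy the same positions in both stacks of $v$. Thus $i_R\le i^*_R-2$ implies $y_v<x_v$, and $i_R\ge i^*_R+2$ implies $y_v>x_v$.
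\end{proof}

\subsection{Block refinement}\label{sec:refinement}

Given an estimate $\tau$ for the local time of a group $R$, the operation $\Bracket(R,\tau)$ activates those of the two cells
\[
 \lfloor\tau/\lambda_R\rfloor-4d^2,\qquad \lfloor\tau/\lambda_R\rfloor+4d^2
\]
that lie in $\{0,\ldots,\bar k_R\}$. Algorithm~\ref{alg:refine} applies it first to the roots. In each round it then solves the hybrid network and bisects the blocks and gaps indicated by the solution. An indicated gap of length one is used as an estimate for the children.

\begin{algorithm}[t]
\caption{Block refinement}\label{alg:refine}
\small\smallskip
\textbf{Input:} A stopping periodic routing network with initial tokens $b$\\
\textbf{Output:} Its departure counts $u$
\begin{enumerate}[label={\scriptsize\arabic*:},ref=\arabic*,itemsep=1.5pt,topsep=3pt,parsep=0pt,leftmargin=1.9em]
\item Compute $\pi$, $N$, the groups, and their parents.
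\item Set $T_v\gets\{0,N_v\}$ for all $v$ and $A_R\gets\{\bar k_R\}$ for all $R$. Call $\Bracket(R,1)$ for every root $R$.
\item\label{step:start} Add the positions of all active barriers to the checkpoints. Build the hybrid network and compute $y$. The blocks, gaps, and numbers $i_R$ below refer to this network.
\item\label{step:stop} If no position $y_v$ lies in a block of length at least two, return the number of ordinary entries used at each $v\in V$.
\item For each $v\in V$ such that position $y_v$ lies in a block $(t,t']$ with $t'-t\ge2$, add $\lfloor(t+t')/2\rfloor$ to $T_v$.
\item\label{step:gaps} For each group $R$ and each gap $(a,a']$ of $R$ whose number differs from $i_R$ by at most one:\\
\hspace*{1.2em}if $a'-a\ge2$, activate cell $\lfloor(a+a')/2\rfloor$ of $R$;\\
\hspace*{1.2em}if $a'-a=1$, call $\Bracket(R',a'\lambda_R)$ for every child $R'$ of $R$.
\item Start the next round at step~\ref{step:start}.
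\end{enumerate}
\end{algorithm}

Call $R$ \emph{bracketed} if there are $a,a'\in A_R\cup\{-1\}$ with $a<k_R<a'$ and $a'-a\le8d^2$. Active cells are never removed, so a bracketed group stays bracketed. If $u_v>0$, the \emph{true block} of $v$ is the one containing the ordinary entry numbered $u_v$, that is, position $x_v$.

\begin{lemma}\label{lem:bracket}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item A root $R$ is bracketed after $\Bracket(R,1)$. A group $R$ with parent $P$ is bracketed after $\Bracket(R,k_P\lambda_P)$.
\item If $R$ is bracketed at the start of a round, then in that round its true gap has length at most $8d^2$, and the true blocks of its members have length at most $25n^3d^5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in R$, and let $\tau$ be the estimate in (a). For a root, $|\phi_v-\tau|\le\delta_R$. Otherwise $v\in C_P$, and Lemmas~\ref{lem:prefix} and~\ref{lem:cluster} give $|\phi_v-\tau|\le2\lambda_P\le2d^2\lambda_R$. In both cases Lemma~\ref{lem:prefix} yields
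\[
 \bigl|k_R-\lfloor\tau/\lambda_R\rfloor\bigr|\le2d^2+3<4d^2.
\]
The two cells named by the operation therefore lie strictly on opposite sides of $k_R$. If the lower one is negative, use $-1$ in its place; if the upper one exceeds $\bar k_R$, use $\bar k_R$. This proves (a).

For (b), let $a,a'$ witness that $R$ is bracketed. The true gap lies in $(a,a']$. The barrier of $v$ in cell $a'$ is not passed, and if $a\ge0$, its barrier in cell $a$ is passed. The true block lies between their positions, with position zero as the lower bound if $a=-1$. If $j$ is the level of $R$, then $\pi_v<d\theta_j$, so the length of the block is at most
$8d^2\lambda_R\pi_v+1\le8n^2d^4E+1\le25n^3d^5$.
\end{proof}

The next lemma is the main step. It shows that each round makes progress in a group that has already been located, or locates a new one.

\begin{lemma}[Progress]\label{lem:progress}
In every round that does not return, at least one of the following occurs:
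\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the true block of a vertex in a bracketed group is bisected;
\item the true gap of a bracketed group is bisected;
\item an unbracketed group becomes bracketed.
\end{enumerate}
Here the status of a group is taken at the start of the round.
\end{lemma}
\begin{proof}
Suppose that none occurs. Among the clusters of unbracketed groups, select those that are maximal under inclusion. They are pairwise disjoint. Let $Z$ consist of their vertices and of the hubs of all groups contained in them. Every vertex of $V\setminus Z$ belongs to a bracketed group, and is unambiguous because (a) fails. Hubs have no blocks and are unambiguous as well. Set $\chi(v)=\sgn(x_v-y_v)$ outside $Z$.

Let $C_R$ be a selected cluster. By Lemma~\ref{lem:bracket}(a), $R$ is not a root, so it has a parent $P$. A cluster meeting $P$ contains $C_P$, and thus strictly contains $C_R$. By maximality, $P$ is disjoint from $Z$; in particular, it is bracketed. If $|i_P-i^*_P|\le1$, then step~\ref{step:gaps} processes the true gap of $P$. Either it bisects this gap, which is (b), or the gap is $(k_P-1,k_P]$ and Lemma~\ref{lem:bracket}(a) gives (c) for $R$. Hence $|i_P-i^*_P|\ge2$. By Lemma~\ref{lem:sync}, all members of $P$ have the same nonzero label. Give this label to the vertices of $C_R$ and to the hubs of the groups contained in $C_R$.

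Every stack entry at these vertices and hubs is a vertex of $C_R\cup P$ or one of these hubs, by Lemma~\ref{lem:cluster}(b). The labels therefore satisfy both hypotheses of Lemma~\ref{lem:compare}, and so they vanish outside $Z$. Since the parent belonging to a selected cluster lies outside $Z$ and has a nonzero label, no cluster was selected. Thus $Z=\varnothing$ and $x=y$. As no vertex is ambiguous, the test in step~\ref{step:stop} succeeds, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:refine} returns $u$ after $O(n\log(nd))$ rounds.
\end{lemma}
\begin{proof}
True blocks and true gaps never grow, and a bisection reduces a length $\ell\ge2$ to at most $\lceil\ell/2\rceil$. By Lemma~\ref{lem:bracket}(b), event (a) of Lemma~\ref{lem:progress} occurs $O(\log(nd))$ times per vertex, and event (b) occurs $O(\log d)$ times per group. Event (c) occurs at most once per group. This bounds the number of rounds. When the test in step~\ref{step:stop} succeeds, no vertex is ambiguous. Lemma~\ref{lem:compare} with $Z=\varnothing$ then gives $y=x$, and the output is $u$.
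\end{proof}

\subsection{Solving a hybrid network}\label{sec:solver}

We route tokens along whole paths and cycles, as Dean and Munshi~\cite{dean} do for stable allocations. The dynamic trees of Sleator and Tarjan~\cite{sleator} maintain a rooted forest on $\nu$ vertices with numbers on its arcs. They support linking a root to another tree, cutting an arc, finding the root of a vertex, and, on the path from a vertex to its root, finding the smallest number or adding a constant to all numbers. Each operation takes $O(\log\nu)$ amortized steps, and uses only additions, subtractions, and comparisons on the stored numbers.

\begin{lemma}\label{lem:solver}
Suppose that a stack network with $\nu$ internal vertices and one terminal has a sufficient vector, and that its stacks are given by $K$ runs in total. Its departure counts can be computed with $O((K+\nu)\log(\nu+1))$ arithmetic operations.
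\end{lemma}
\begin{proof}
Let $y$ be the departure vector. Starting from $z=0$, we maintain a count vector $z\le y$ whose excess $b+H(z)-z$ is nonnegative. When the excess is zero, $z$ is sufficient, so $z=y$ by Lemma~\ref{lem:least}.

Put $\rho=y-z$. If the stack of $v$ is not exhausted, its \emph{current arc} leads to $\sigma_v(z_v+1)$; let $\ell_v\ge1$ be the unused length of the corresponding run. Balance of $y$ shows that $\rho_w$ is the excess at $w$ plus $(H(y)-H(z))_w$. Each current arc $(v,w)$ contributes at least $\min\{\rho_v,\ell_v\}$ to the second term.

Choose a vertex $v_0$ with positive excess and follow current arcs. Every internal vertex encountered has $\rho\ge1$, and therefore has a current arc. If the walk reaches the terminal, let $\gamma$ be the minimum of the excess at $v_0$ and the values $\ell_v$ on the path. Then $\rho\ge\gamma$ along the path. Increase $z$ by $\gamma$ at its internal vertices. This lowers the excess at $v_0$ by $\gamma$ and changes no other excess.

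Otherwise the walk enters a cycle, say at $w$. Let $\gamma$ and $\mu$ be the minima of $\ell$ and $\rho$ on the cycle, and suppose that $\mu<\gamma$. The cycle arc into $w$ contributes at least $\mu$ to $\rho_w$. At least one more unit comes from the arc by which the walk enters the cycle, or from the excess if $w=v_0$. So $\rho_w\ge\mu+1$, and this bound propagates around the cycle, contradicting the definition of $\mu$. Hence $\mu\ge\gamma$, and we increase $z$ by $\gamma$ on the cycle. No excess changes.

Each step exhausts a run or permanently clears the excess of a vertex, so there are at most $K+\nu$ steps. To implement them, keep an acyclic subset of the current arcs in dynamic trees, with the numbers $\ell_v$. Find the root $v$ of the tree containing $v_0$. If it is the terminal, we have the path. If not, let $(v,w)$ be its current arc. If $w$ lies in another tree, link $v$ to $w$ and repeat. If $w$ lies in the same tree, the cycle consists of $(v,w)$ and the tree path from $w$ to $v$. One minimum query and one update carry out the step, after which we cut the arcs whose runs are exhausted. Each run is linked and cut at most once, which gives the stated bound. At the end, $z$ is read from the current runs and their unused lengths.
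\end{proof}

\subsection{Arithmetic and bit complexity}\label{sec:complexity}

Put $B=n\log d+\log(\norm b+1)$. In the integer form of~\eqref{eq:pi}, each column of the matrix has $\ell_1$ norm at most $2d$, and the right-hand side has norm $\norm b+n$. By Hadamard's inequality, every minor of the augmented matrix has $O(B)$ bits. Fraction-free elimination~\cite{bareiss} computes $\Delta$ and $\Delta\pi$ with $O(n^3)$ operations on integers of this size. Sorting $\pi$ and making one graph search per level finds the groups and their parents with $O(nm)$ operations.

The numbers $M$, $N_v$, $\Omega$, $\delta_R$, and $\bar k_R$ arise from $n$, $d$, $\Delta$, and $\Delta\pi$ by a bounded number of operations, so they have $O(B)$ bits, with fractions stored as pairs of integers. The same then holds for cells, barrier positions, and checkpoints. Every number in Lemma~\ref{lem:solver} is bounded, up to a constant factor, by the total length of the stacks, which also has $O(B)$ bits.

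To evaluate the original outflows, store for each arc $(v,w)$ the runs of $w$ in the list of $v$, with their starting positions and cumulative lengths. This takes $O(D)$ operations. One division by $d_v$ and one binary search then give $r_v(t)_w$ with $O(\log d)$ operations. We evaluate $r_v$ once at each checkpoint and keep the result. The runs of a sorted block $(t,t']$ are given by the nonzero coordinates of $r_v(t')-r_v(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rounds}, the algorithm is correct and makes $L=O(n\log(nd))$ rounds. In one round, a group gains at most three active cells by bisection and at most six from its parent. Each vertex therefore has $O(L)$ checkpoints and active barriers. A sorted block at $v$ has at most one run per arc leaving $v$, and a hub has $O(|R|L)$ runs. Every hybrid network thus has at most $2n$ internal vertices and $O(mL)$ runs. Building it and updating the sorted lists of cells and checkpoints take $O(mL)$ operations, and Lemma~\ref{lem:solver} solves it with $O(mL\log(n+1))$ operations. Evaluating the outflows at all checkpoints costs $O(mL\log d)$ in total. Since $m\ge n$, the overall cost is
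\[
 O\bigl(D+n^3+mL^2\log(n+1)\bigr)=O\bigl(D+n^2m\log^2(nd)\log(n+1)\bigr).
\]

For reachability we use the standard reduction, as in~\cite{dohrau,fankim}. Turn into terminals the destination and every vertex that has no directed path to it. If the origin becomes a terminal, we are done. Otherwise the new network is stopping, and the token ends at the destination exactly when it visits the destination in the original network. Compute $u$, and evaluate $\sum_v r_v(u_v)$ at the destination using the lists before their terminals are merged. For \ARRIVAL\ we have $d=2$, $\norm b=1$, and $m\le D\le2n$.
\end{proof}

\section{P-completeness}\label{sec:hard}

We reduce from the circuit value problem, which is $\mathsf P$-complete under logarithmic-space reductions~\cite{ladner}. The circuit will be simulated by a composition of functions that are affine on residue classes. Computing with such functions goes back to Conway~\cite{conway}. Here they must also be increasing, and be realized by few binary switches.

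A \emph{filter} is a tree of switches directed away from its root, which is its entrance. Every arc that is not a tree arc leads to one of two exits, \emph{pass} and \emph{reject}. Number the successive traversals of the filter from zero, and separately number the passing traversals from zero.

\begin{lemma}\label{lem:filter}
Let $K=2^k$ with $k\ge1$, and let $0\le\rho_0<\cdots<\rho_{p-1}<K$ be integers. There is a filter with at most $pk$ switches in which passing traversal number $j$ is traversal number
\begin{equation}\label{eq:filter}
 g(j)=K\lfloor j/p\rfloor+\rho_{j\bmod p}.
\end{equation}
\end{lemma}
\begin{proof}
For $0\le h\le k$, call $(h,c)$ \emph{present} if $c=\rho_a\bmod2^h$ for some $a$. The switches are the present pairs with $h<k$, and the entrance is $(0,0)$. The first arc of $(h,c)$ points to $(h+1,c)$ and the second to $(h+1,c+2^h)$. An arc to a pair that is not present rejects, and an arc to a present pair with first coordinate $k$ passes.

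By induction on $h$, a present pair $(h,c)$ is reached by exactly the traversals numbered $c,c+2^h,c+2\cdot2^h,\ldots$. Indeed, the switch divides this progression alternately into the two progressions with difference $2^{h+1}$. The passing traversals are therefore those congruent to some $\rho_a$ modulo $K$, and~\eqref{eq:filter} lists them in increasing order.
\end{proof}

Let the circuit have gates $1,\ldots,t$ in topological order. Each gate computes a Boolean function of at most two incoming wires, and the constant inputs are gates with no incoming wire. Every wire leaves one gate and enters one later gate, except for the output wire, which leaves gate $t$ and enters none. A gate may have several outgoing wires.

Assign to the wires $e$ distinct odd primes $q_e$, using the smallest ones available. Let $Q$ be their product, and let $K$ be the least power of two with $K\ge2Q$. Let $p_i$ be the product of the primes on the wires entering gate $i$. A residue $a\in\{0,\ldots,p_i-1\}$ encodes an input to this gate, in which wire $e$ has value one exactly if $q_e\nmid a$. Let $f_i(a)\in\{0,1\}$ be the value of the gate on this input.

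For each such $a$, the Chinese remainder theorem gives a unique integer $\rho_{i,a}\in[aQ/p_i,(a+1)Q/p_i)$ such that, for every wire $e$ not entering gate $i$,
\begin{equation}\label{eq:crt}
 p_i\rho_{i,a}\equiv Ka+\beta_{i,e}(a)\pmod{q_e},\qquad
 \beta_{i,e}(a)=
 \begin{cases}
  f_i(a)&\text{if $e$ leaves gate $i$},\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
These integers increase with $a$ and are less than $K$. Let $F_i$ be the filter that they define, and $g_i$ its function~\eqref{eq:filter}. Put $j_0=0$ and $j_i=g_i(j_{i-1})$.

\begin{lemma}\label{lem:circuit}
Let $0\le i\le t$, and let $e$ be a wire that enters none of the gates $1,\ldots,i$. Then $q_e\nmid j_i$ if and only if $e$ leaves one of these gates and has value one.
\end{lemma}
\begin{proof}
The case $i=0$ is clear. For $i\ge1$, the induction hypothesis shows that $a=j_{i-1}\bmod p_i$ encodes the true input of gate $i$. By~\eqref{eq:filter} and~\eqref{eq:crt},
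\[
 p_ij_i=K(j_{i-1}-a)+p_i\rho_{i,a}\equiv Kj_{i-1}+\beta_{i,e}(a)\pmod{q_e}.
\]
Both $p_i$ and $K$ are invertible modulo $q_e$. If $e$ does not leave gate $i$, then $q_e$ divides $j_i$ exactly when it divides $j_{i-1}$. If $e$ leaves gate $i$, then $q_e\mid j_{i-1}$ by induction, so $q_e\nmid j_i$ exactly when $f_i(a)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in $\mathsf P$ follows from~\cite{fankim} or Theorem~\ref{thm:main}. For hardness, let $q$ be the prime of the output wire. Define two further filters $F^+$ and $F^-$, with $p=q$ and with the residues
\[
 \rho^-_a=2a\quad(0\le a<q),\qquad
 \rho^+_0=1,\qquad \rho^+_a=2a\quad(1\le a<q).
\]
Their functions satisfy $g^+(j)=g^-(j)+1$ if $q\mid j$, and $g^+(j)=g^-(j)$ otherwise.

Form two disjoint chains $F^+,F_t,\ldots,F_1$ and $F^-,F_t,\ldots,F_1$, identifying each pass exit with the next entrance. The first chain ends at the destination and the second at another terminal. All reject exits lead to the origin, a new switch whose first arc enters $F^+$ and whose second arc enters $F^-$.

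The first traversal to pass $F_1$ is its traversal number $g_1(0)=j_1$. This is passing traversal number $j_1$ of $F_2$, and hence traversal number $j_2$ of $F_2$. Continuing in this way, the two chains first reach their terminals on their traversals numbered $g^+(j_t)$ and $g^-(j_t)$. These correspond to the departures from the origin numbered $2g^+(j_t)$ and $2g^-(j_t)+1$, counting from zero. The token therefore reaches the destination if and only if $g^+(j_t)\le g^-(j_t)$, that is, $q\nmid j_t$. By Lemma~\ref{lem:circuit}, this holds exactly when the circuit outputs one.

Deleting the origin leaves an acyclic graph. A filter together with its pass exit is a tree plus one vertex, and has treewidth at most two. Consecutive pieces of this kind share a single vertex, so each chain has treewidth at most two. Adding the origin increases this bound by one.

It remains to check the space bound. The numbers $q_e$ and $p_i$, and the exponent $\log_2K$, are polynomially bounded in the size of the circuit. The primes and all computations modulo one of them can therefore be handled in logarithmic space. Division and iterated multiplication of binary integers are computable in logarithmic space~\cite{chiu,hesse}, as is iterated addition. The explicit Chinese remainder formula thus gives the bits of $Q$ and of each $\rho_{i,a}$ in logarithmic space. Finally, name a present pair $(h,c)$ by $h$ and the least $a$ that witnesses it. Its arcs are found by comparing bits of the residues.
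\end{proof}

\section*{AI Use Statement}
This manuscript, including its proofs, was written by an AI system (Claude, Anthropic). The proofs have not been machine-checked, and the algorithm has not been implemented.

\end{document}
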